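# Exact density expansion for atom-molecule oscillations in a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic field pulses near a Feshbach resonance convert part of an atomic condensate into dimers. Köhler, Gasenzer and Burnett concluded from a truncated cumulant hierarchy that these dimers are themselves condensed. We treat the problem without truncation for a homogeneous gas of density $n$. The pair potential is smooth, of finite range and superstable; it may bind dimers and be tuned through a resonance. We prove that local correlation functions have an expansion to all orders in the density. Its coefficients are few-body quantities, its remainders are uniform in the volume, and it holds for times up to $n^{-\alpha}$ with any $\alpha<2/7$. The existence of the molecular condensate follows. The uncondensed molecular fraction, which vanishes in the truncated theory, is to leading order $n$ times an explicit three-body coefficient. For every pulse shape this coefficient is positive for almost every duration.

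## I. Introduction

Experiments at JILA [1,2] applied two short magnetic field pulses to a condensate of $^{85}$Rb. The final atom number oscillated with the time between the pulses, at the binding frequency of a weakly bound dimer. Köhler, Gasenzer and Burnett [3] explained these oscillations with the cumulant method of Ref. [4]; a two-channel treatment was given in Ref. [5]. Reference [3] also concluded that the dimers form a condensate.

That conclusion rests on a truncation. The fourth order correlation function that counts molecules is replaced by a product of two pair averages. After this step every molecule is condensed by construction, and there is no estimate of the error.

Later work has separated two-body from many-body effects in the fringes [6], added three-body cumulants [7], and studied condensates of pairs and triples within such models [8]. Early-time dynamics has also been computed from calibrated few-body models [9] and, for thermal gases, from a formal virial expansion [10]. None of these approaches bounds the neglected terms.

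Rigorous results concern other regimes. The Gross-Pitaevskii equation has been derived for repulsive gases in a scaling limit [11,12], and expansions to all orders are known in the mean field limit [13]. Large volumes have been treated at high density and weak coupling, with the volume restricted by the density [14] or, at the Hartree level, in the thermodynamic limit [15]. We know of no earlier controlled expansion of the dynamics at fixed low density, in an arbitrarily large volume, for a potential that binds molecules.

In this article we prove such an expansion. The obstacle is that each equation of the hierarchy calls for a higher moment of the local atom number, while the energy controls only the second moment. We avoid the higher moments by building the few-body correlations into bounded local unitary transformations. Iterated local dressing is known from lattice systems with bounded interactions [16], where it is combined with Lieb-Robinson bounds. Here superstability and an energy estimate take the place of those bounds. Energy estimates for fluctuations around a condensate are used in a similar spirit in Ref. [12].

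Section II states the expansion and Section III applies it to the molecules. Appendices A and B contain the many-body and few-body parts of the proof.

## II. Microscopic density expansion

### A. Gas and magnetic field pulse

We set $\hbar=2m=1$ and take the range of the interaction as the unit of length. The atoms occupy a periodic box of integer side $L$, with Hamiltonian

$$
H(t)=\int\nabla\psi^\dagger\!\cdot\!\nabla\psi+\frac12\iint V(x-y,B(t))\,\psi^\dagger(x)\psi^\dagger(y)\psi(y)\psi(x). \tag{1}
$$

We make three assumptions.

(i) $V(r,B)$ is real, even in $r$, zero for $|r|\ge1$, and smooth in $(r,B)$ for $B$ in a compact interval.

(ii) $V$ is superstable [17]. That is, there are $\kappa,\kappa'>0$ such that for all $B$ and all $x_1,\dots,x_N\in\mathbb R^3$,

$$
\sum_{i<j}V(x_i-x_j,B)\ \ge\ \kappa\sum_{z\in\mathbb Z^3}\tilde N_z^2-\kappa'N, \tag{2}
$$

where $\tilde N_z$ counts the points in the cube $z+[0,1)^3$. Periodic repetition of a configuration shows that Eq. (2) also holds in the box.

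(iii) $B(t)$ is continuous and piecewise $C^1$, with $|\dot B|\le\beta$ and $\int|\dot B|\,dt\le\beta$.

Condition (ii) excludes collapse but allows bound states. For example, take $V=V_0+BV_1$ with $B\ge0$, $V_0\ge0$, $V_0(0)>0$ and $V_1=-\nabla^2(f*f)$, where $f$ is a radial bump function. The Fourier transform of $V_1$ is nonnegative, so $\sum_{i<j}V_1\ge-NV_1(0)/2$, and $V_0$ supplies the quadratic term in Eq. (2). Since $\int V_1=0$, $V_1$ is negative somewhere and dimers appear as $B$ grows.

The scattering length is unrestricted and may diverge. Condition (iii) covers piecewise linear two-pulse sequences, with the same $\beta$ for every time between the pulses.

As in Ref. [3], the initial state is an uncorrelated condensate, namely the coherent state with $\langle\psi\rangle=\sqrt n$. The exact state at time $t$ is

$$
\Xi(t)=e^{-nL^3/2}\sum_{N\ge0}\frac{n^{N/2}}{\sqrt{N!}}\,\Psi_N(t), \tag{3}
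$$

where $\Psi_N$ solves the $N$-atom Schrödinger equation with $\Psi_N(0)\equiv1$. This state is translation invariant.

### B. Correlation functions

Let $\Delta$ be a cube of side $\rho$, and let $N_\Delta$ count the atoms in it. We call $O$ a *local operator of width $\rho$* if it acts only on the Fock space of $\Delta$ and

$$
\|(1+N_\Delta)^{-1}O(1+N_\Delta)^{-1}\|\le1. \tag{4}
$$

Up to normalization, this includes all bounded operators in $\Delta$ and smeared products of up to four field operators.

In a fixed box, Eq. (3) gives $\langle O\rangle_{t,L}=\sum_jc_j(t,L)\,n^{j/2}$, with

$$
c_j(t,L)=\sum_{N+N'+2k=j}\frac{(-L^3)^k}{k!}\,\frac{\langle\Psi_{N'}|O|\Psi_N\rangle}{\sqrt{N!\,N'!}}. \tag{5}
$$

If $O$ conserves the atom number, the coefficient of $n^k$ involves at most $k$ atoms. Direct estimates of this series are useful only for $nL^3\lesssim1$, when the whole box holds about one atom. Our main result removes that restriction.

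**Theorem 1.** *Fix $0<\alpha<2/7$, $0<\eta\le1/2$ and an integer $J\ge0$. Let $O$ be a local operator of width $\rho$, and put $\tau=1+\rho+t$.*

*(a) The limits $c_j(t)=\lim_{L\to\infty}c_j(t,L)$ exist, and $|c_j(t)|\le C_j\tau^{(3+\eta)j/2}$.*

*(b) If $n\le n_0$, $\tau\le n^{-\alpha}$ and $L\ge n^{-2/7}$, then*

$$
\Big|\langle O\rangle_{t,L}-\sum_{j<J}c_j(t)\,n^{j/2}\Big|\le C\,(n\tau^{3+\eta})^{J/2}. \tag{6}
$$

*(c) Under the same conditions, let $O,O'$ act in cubes $\Delta,\Delta'$ of side $\rho$ at distance at least $n^{-2/7}$. Suppose that $O(1+N_\Delta)^{-1}$ and $O'(1+N_{\Delta'})^{-1}$ have norm at most one. Then*

$$
|\langle O^\dagger O'\rangle-\langle O\rangle^*\langle O'\rangle|\le Cn^J. \tag{7}
$$

*The constants $n_0>0$, $C$ and $C_j$ depend only on $V,\beta,\alpha,\eta$ and the order.*

The proof is given in Appendix A.

### C. Two- and three-body amplitudes

In free space we write

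$$
\Psi_2=1+u_2(x_1-x_2),\qquad \Psi_3=1+\sum_{i<j}u_2(x_i-x_j)+u_3 .
$$

The functions $u_2$ and $u_3$ vanish at $t=0$ and obey

$$
\begin{aligned}
i\dot u_2&=(-2\nabla^2+V)u_2+V,\\
i\dot u_3&=H_{3\mathrm B}u_3+\sum_{i<j}V(x_i-x_j)\,[u_2(x_i-x_k)+u_2(x_j-x_k)].
\end{aligned}\tag{8}
$$

Here $H_{3\mathrm B}$ is the three-atom Hamiltonian and $k$ labels the third atom.

Let $\phi$ be a normalized, even bound state of $-2\nabla^2+V$ at the final magnetic field. Its energy is negative, so it decays exponentially. We define

$$
A=\int\phi^*(r)\,[1+u_2(r)]\,d^3r, \tag{9}
$$

$$
A_3(y)=\int\phi^*(r)\left[u_2(y-\tfrac r2)+u_2(y+\tfrac r2)+u_3(\tfrac r2,-\tfrac r2,y)\right]d^3r. \tag{10}
$$

Thus $A$ is the amplitude for two atoms to end up as a dimer, and $A_3(y)$ is its change due to a third atom found at displacement $y$.

## III. Dynamics of the gas

### A. Atomic mean field and molecular fraction

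Following Ref. [3], we count molecules as pairs of atoms in the state $\phi$. The corresponding field and its Fourier modes are

$$
b(R)=\frac1{\sqrt2}\int_{|r|<L/4}\phi^*(r)\,\psi(R+\tfrac r2)\psi(R-\tfrac r2)\,d^3r,
\qquad b_P=L^{-3/2}\int e^{-iP\cdot R}\,b(R)\,d^3R .
$$

By translation invariance, the eigenvalues of the molecular one-body density matrix are $\langle b_P^\dagger b_P\rangle$. The total and the condensed molecular densities, in the sense of Penrose and Onsager [18], are

$$
n_{\rm b}=L^{-3}\sum_P\langle b_P^\dagger b_P\rangle,\qquad n_{\rm b,0}=L^{-3}\langle b_0^\dagger b_0\rangle .
$$

**Theorem 2.** *Let $\alpha,\eta$ be as in Theorem 1, and put $\lambda=n(1+t)^{3+\eta}$. For small $n$, uniformly in $1+t\le n^{-\alpha}$ and $L\ge n^{-2}$,*

$$
|\langle\psi\rangle|^2=n-n^2\|u_2\|^2+O(\lambda^3), \tag{11}
$$

$$
\langle b\rangle=\frac n{\sqrt2}\Big[A+n\!\int\!A_3\Big]+O(\lambda^3), \tag{12}
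$$

$$
n_{\rm b}=\tfrac12n^2|A|^2+O(\lambda^3), \tag{13}
$$

$$
n_{\rm b}-n_{\rm b,0}=\tfrac12n^3\|A_3\|^2+O(\lambda^4). \tag{14}
$$

*The norms are $L^2$ norms, and the constants may also depend on $\phi$.*

*Proof.* We first reduce to local operators. Split $\phi$ into pieces $\phi_k$ supported in the shells $k-1\le|r|<k$, and let $\bar b_z$ be the integral of $b(R)$ over the unit cube $z$. The contribution of $\phi_k$ to $\bar b_z$ is $\|\phi_k\|$ times an operator of width $k+1$ that has the bound required in Theorem 1(c). The integral of $b^\dagger b$ over a unit cube is likewise a double sum of local operators with weights $\|\phi_k\|\|\phi_{k'}\|$.

For $k,k'\le n^{-\alpha}$ we apply Theorem 1 with a slightly larger $\alpha$. The weights decay exponentially, so the errors can be summed. The remaining shells contribute less than any power of $n$. For their coefficients this follows from part (a). For their expectation values it follows from $\langle(1+N_\Delta)^2\rangle\le C|\Delta|^2$, a consequence of part (b) with $J=0$ applied to unit cubes.

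Next we compute the coefficients. By Eq. (3), the component of $b(R)\Xi$ with $k$ remaining atoms is

$$
e^{-nL^3/2}\frac n{\sqrt2}\,\frac{n^{k/2}}{\sqrt{k!}}\int\phi^*(r)\,\Psi_{k+2}(R+\tfrac r2,R-\tfrac r2,y_1,\dots,y_k)\,d^3r .
$$

For $k=0$ the integral is $A$, and for $k=1$ it is $A+A_3(y_1-R)$, both evaluated in the box. Appendix B 2 shows that these amplitudes converge to their free space values.

Take the scalar product of this vector with $\Xi$ and with itself. The terms proportional to $L^3$ cancel against the expansion of $e^{-nL^3}$. This gives Eq. (12) and

$$
n_{\rm b}=\tfrac12n^2\Big[|A|^2+n\Big(2\,{\rm Re}\,A^*\!\!\int\!A_3+\|A_3\|^2\Big)\Big]+O(\lambda^4). \tag{15}
$$

Equation (13) follows from the coefficient bounds. In the same way, $\langle\psi\rangle=\sqrt n\,(1+n\int u_2)+O(\lambda^{5/2})$. Two-body unitarity gives $2\,{\rm Re}\int u_2=-\|u_2\|^2$, which proves Eq. (11).

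Finally, $n_{\rm b,0}=L^{-3}\sum_z\langle\bar b_0^\dagger\bar b_z\rangle$. By Eq. (7), each term with $|z|\ge3n^{-2/7}$ equals $|\langle b\rangle|^2+O(n^4)$. The other $O(n^{-6/7})$ terms are bounded, and $L^{-3}\le n^6$. Hence $n_{\rm b,0}=|\langle b\rangle|^2+O(n^4)$. Subtracting the squared modulus of Eq. (12) from Eq. (15) gives Eq. (14). ∎

### B. Uncondensed molecules

For a fixed pulse with $A\ne0$, Theorem 2 gives the molecular condensate fraction

$$
\boxed{\ \frac{n_{\rm b,0}}{n_{\rm b}}=1-n\,\frac{\|A_3\|^2}{|A|^2}+O(n^2)\ } \tag{16}
$$

uniformly in all sufficiently large volumes. The term of order $n$ is almost always present.

**Theorem 3.** *Fix any pulse shape $B_*(\xi)$, $0\le\xi\le1$, satisfying (iii), and run it with duration $t_{\rm p}$, so that $B(t)=B_*(t/t_{\rm p})$. Then $\|A_3\|>0$ at the end of the pulse for almost every $t_{\rm p}>0$. If $\int\phi\ne0$, as for the dimer ground state, then also $A\ne0$ for almost every $t_{\rm p}$.*

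The proof is given in Appendix B 3.

### C. Interpretation of the results

At lowest order in the density, the pair function of Ref. [3] is $nu_2$. Equations (11) and (13) therefore confirm that theory through order $n^2$, both for the condensate loss and for the molecular density. At this order the fringes of the gas are those of the two-body amplitudes, whose oscillation at the dimer frequency is analyzed in Refs. [3,6]. If $|A|$ stays bounded away from zero, the relative error in Eq. (13) and the uncondensed fraction both tend to zero for times up to $n^{-\alpha}$ with $\alpha<1/9$. This covers a number of fringes that diverges as $n\to0$.

An atomic condensate already implies some long range order of pairs [8,18]. Subtracting that part leaves

$$
\langle b\rangle-\frac{\langle\psi\rangle^2}{\sqrt2}\int\phi^*=\frac n{\sqrt2}\langle\phi|u_2\rangle+O(\lambda^2),
$$

which is the molecular order created by the pulse.

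The factorization used in Ref. [3] fails at order $n^3$, where it sets the left side of Eq. (14) to zero. Equation (10) shows what it omits. In the two $u_2$ terms, an atom of the dimer is correlated with a third atom, which carries away momentum. The $u_3$ term describes a collision of all three atoms.

These results are asymptotic. We do not claim that the series converges or that the exponents $2/7$ and $1/9$ are optimal. The proof does not cover traps, hard cores, van der Waals tails or several scattering channels, and its constants depend on the potential. In particular, it supplies no numerical error bar for the strongly depleted clouds of Refs. [1,2].

## Appendix A: Many-body dynamics

The main step is to show that a box containing much less than one atom on average already reproduces every larger box.

**Proposition.** *Fix $0<\delta\le1/2$ and an integer $K\ge1$. There are $C$, $\ell_0$ and an integer $C_0$ with the following property. If $\ell\ge\ell_0$ is an integer and*

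$$
n\le\ell^{-7/2-\delta},\qquad\tau\le\ell^{1-\delta},\qquad L,L'\ge C_0\ell,
$$

*then $|\langle O\rangle_{t,L}-\langle O\rangle_{t,L'}|\le C\ell^{-K}$. For operators as in Theorem 1(c), but at distance at least $C_0\ell$, the left side of Eq. (7) is at most $C\ell^{-K}$.*

We put $\varepsilon=\sqrt n$ and $\theta=\ell^{-1-\delta}$, so that

$$
\varepsilon\le\theta,\qquad\varepsilon^2\ell^{3/2}\le\theta/\ell. \tag{A1}
$$

Below, $C$ and the word "bounded" refer to constants independent of $n,\ell,L,t$ and of the pulse. The vacuum is $\Omega$, the total number operator is $\mathcal N$, and $d\Gamma$ denotes second quantization.

### 1. Local energies

We use the smooth orthogonal projections of Coifman and Meyer [19]. Choose a smooth real $w$ with $w(x)=0$ for $x\le-1/4$ and $w(x)^2+w(-x)^2=1$. In one dimension,

$$
(E_kf)(x)=w(x-k)\,[\,w(x-k)f(x)+w(k-x)f(2k-x)\,]
$$

defines an orthogonal projection. The differences $E_k-E_{k+1}$ are mutually orthogonal projections that sum to one. They are local, so they are also defined on a circle.

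Their products over the three directions give projections $P_z$, each acting within a margin $1/4$ of the unit cube $z$. Smoothness and bounded overlap imply, for every Sobolev index $m$,

$$
C_m^{-1}\|f\|_{H^m}^2\le\sum_z\|P_zf\|_{H^m}^2\le C_m\|f\|_{H^m}^2. \tag{A2}
$$

The Fock space is the tensor product of the Fock spaces over the ranges of the $P_z$. On the factor $z$ define

$$
N_z=d\Gamma(P_z),\qquad K_z^{(m)}=d\Gamma\big(P_z(1-\nabla^2)^mP_z\big),\qquad g_z=K_z^{(1)}+N_z^2 .
$$

Write $g_Z=\sum_{z\in Z}g_z$, and let $G$ be the sum over all $z$.

The operator $N_z$ is dominated by, and commutes with, the sum of $\tilde N_{z'}$ over the 27 cubes around $z$. The same holds with $N$ and $\tilde N$ exchanged. Thus $\sum N_z^2$ and $\sum\tilde N_z^2$ are comparable. Equations (2) and (A2) then give, for a suitable constant $\mu$,

$$
C^{-1}G\le H+\mu\mathcal N\le CG,\qquad\pm\dot H\le C|\dot B|\,G. \tag{A3}
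$$

We next group the unit cubes into *blocks*, labeled $c$. Let $p$ be a bounded integer, fixed in Subsection 3. Divide each axis into $M=p\lfloor L/(p\ell)\rfloor$ intervals. All have length $\ell$, except the last $p$, whose integer lengths lie between $\ell$ and $2\ell$. A *region* is a set of blocks whose diameter, counted in blocks, is bounded.

### 2. Local terms

Take a smooth partition of unity formed by the integer translates of a nonnegative function supported within a margin $1/4$ of the unit cube. Let $\zeta_c$ be its sum over the block $c$. Inserting $\zeta_c(x)$ into both integrals of Eq. (1) gives $H=\sum_ch_c$. Each $h_c$ acts on the blocks adjacent to or equal to $c$, and $h_c\Omega=0$.

Let $D$ be the displacement operator with $D^\dagger\psi D=\psi+\varepsilon$, so that $\Xi(0)=D\Omega$ [20]. Put $k_c=D^\dagger h_cD-h_c$. The kinetic energy drops out of $k_c$. What remains is a sum of terms with three, two, one and no field operators, with prefactors $\varepsilon,\varepsilon^2,\varepsilon^3,\varepsilon^4$.

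We use two definitions.

- A *state of size $s$* is a vector $a(t)$, continuous and piecewise $C^1$ in $t$, that has boundedly many particles, is the vacuum outside some region, and obeys $\|a\|_{H^m}+\|\dot a\|_{H^m}\le C_ms$ for every $m$.
- A *local term of size $s$* is a sum of boundedly many products, all acting in one region. Each product contains boundedly many operators $|a\rangle\langle a'|_Z$, where $a,a'$ are states in $Z$, and at most one operator $h_c$ or $k_c$. Scalar factors, bounded together with their time derivatives, are allowed. The sizes in each product multiply to at most $s$, where $h_c$ counts as $1$ and $k_c$ as $\theta$.

The operator $|a\rangle\langle a'|_Z$ acts as the identity outside $Z$.

**Lemma 1.** *If $Y$ is a local term of size $s$ in the region $Z$, then $Y\Omega$ is a state of size $s$, and*

$$
|\langle\Phi|Y|\Phi'\rangle|\le Cs\,\|(1+g_Z)^{1/2}\Phi\|\,\|(1+g_Z)^{1/2}\Phi'\|. \tag{A4}
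$$

*Equation (A4) also holds for $\dot Y$ and $[Y,\mathcal N]$.*

*Proof.* For $h_c$, Eq. (A4) follows by summing the local versions of the upper bound in Eq. (A3). For a cubic term of $k_c$, the Schwarz inequality gives

$$
\Big|\iint\zeta_c(x)V(x-y)\,\langle\psi(x)\psi(y)\Phi|\psi(x)\Phi'\rangle\Big|\le C\|g_Z^{1/2}\Phi\|\,\|g_Z^{1/2}\Phi'\| .
$$

The number conserving quadratic terms are bounded by $C\varepsilon^2g_Z$. For terms that only create or only annihilate, the Schwarz inequality gives an extra factor $(\iint\zeta_c|V|)^{1/2}\le C\ell^{3/2}$. The constant term is $O(\varepsilon^4\ell^3)$. By Eq. (A1), $k_c$ satisfies Eq. (A4) with $s=\theta$.

All kernels are smooth. On vectors with boundedly many particles, $h_c$ therefore maps $H^{m+2}$ to $H^m$ with bounded norm, and $k_c$ maps $H^m$ to itself with norm $O(\theta)$.

Now let $F=|a\rangle\langle a'|_X$ with $X\subset Z$. Since $g_Z=g_X+g_{Z\setminus X}$ and $F$ commutes with the second summand,

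$$
\|(1+g_Z)^{1/2}F(1+g_Z)^{-1/2}\|\le C\|a\|_{H^1}\|a'\|. \tag{A5}
$$

The same argument with $\sum_zK_z^{(m)}$, together with Eq. (A2), bounds $F$ on $H^m$. These estimates multiply. A time derivative, or a commutator with $\mathcal N$, acts on one factor at a time and preserves the estimate for that factor. ∎

### 3. Dressing of the condensate

Suppose that $\chi\perp\Omega$ and that both $\chi$ and $\dot\chi$ are states of size $\nu\le\theta$ in a region $Z$. Put

$$
S=|\chi\rangle\langle\Omega|_Z-|\Omega\rangle\langle\chi|_Z .
$$

We call the unitary operator $e^S$ a *gate*. With $\omega=\|\chi\|$,

$$
e^S=1+\frac{\sin\omega}{\omega}\,S+\frac{1-\cos\omega}{\omega^2}\,S^2 .
$$

The coefficients are smooth in $\omega^2$. Hence $e^S-1-S$ and $e^{-S}\partial_te^S-\dot S$ are local terms of size $\nu^2$.

Suppose that one gate is given near each block. Sort the blocks by their labels modulo a sufficiently large power of two. Gates in one class then act on disjoint regions. Multiplying the classes in a fixed order gives a unitary $W'$ made of boundedly many layers. When $W'$ conjugates a local operator, all but boundedly many gates cancel.

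For a local term $Y$ of size $s$ we thus have

$$
W'^\dagger YW'=Y+\sum_c[Y,S_c]+(\text{local term of size }s\nu^2), \tag{A6}
$$

$$
-iW'^\dagger\dot W'=\sum_c\big[-i\dot S_c+(\text{local term of size }\nu^2)\big]. \tag{A7}
$$

**Lemma 2.** *For each fixed $j\ge0$ there is a product $W(t)$ of boundedly many layers of gates, with $W(0)=1$, such that for $t\le\ell^{1-\delta}$ the vector $\Phi=W^\dagger D^\dagger\Xi$ obeys*

$$
i\dot\Phi=\Big(H+\sum_cd_c\Big)\Phi,\qquad\Phi(0)=\Omega. \tag{A8}
$$

*Each $d_c$ is a Hermitian local term of size $\theta$ near $c$. Moreover $d_c\Omega=e_c\Omega+\sigma_c$, where $e_c$ is real and $\sigma_c\perp\Omega$ is a state of size*

$$
s_j=\theta\,\ell^{-1-j\delta}.
$$

*Proof.* For $j=0$ take $W=1$ and $d_c=k_c$. Only the pure creation terms contribute to $\sigma_c$, whose size is $\varepsilon^2\ell^{3/2}\le s_0$.

Assume the statement for $j$. Identify the neighborhood of $c$ with a subset of $\mathbb R^3$, and solve there the few-body equation

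$$
i\partial_t\tilde\chi_c=H\tilde\chi_c+\sigma_c,\qquad\tilde\chi_c(0)=0 .
$$

Let $U$ be the region carrying $\sigma_c$, including its margin. Choose a smooth $\vartheta$ with bounded derivatives, equal to one within distance $\ell/2$ of $U$ and zero beyond $3\ell/4$. Put $\chi_c=\prod_i\vartheta(x_i)\,\tilde\chi_c$.

By Lemma 4 in Appendix B, $\chi_c$ and $\dot\chi_c$ are states of size $\nu=\ell s_j\le\theta$. They are orthogonal to $\Omega$ because $H$ conserves the particle number. The same lemma shows that

$$
H\chi_c-i\dot\chi_c+\sigma_c=\Big[H,\prod_i\vartheta(x_i)\Big]\tilde\chi_c \tag{A9}
$$

is a state of size $\ell^{-1}s_j$.

Build $W'$ from the gates of the $\chi_c$, and replace $W$ by $WW'$. By Eqs. (A6) and (A7), the new generator is $H+\sum_cd_c'$, with Hermitian terms

$$
d_c'=W'^\dagger d_cW'+[H,S_c]-i\dot S_c+(\text{local term of size }\nu^2).
$$

These have size $\theta$. Since $H\Omega=0$ and $S_c\Omega=\chi_c$,

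$$
d_c'\Omega=e_c\Omega+(\sigma_c+H\chi_c-i\dot\chi_c)+(\text{state of size }\theta\nu).
$$

The bracket is controlled by Eq. (A9), and $\theta\nu=\ell^{-\delta}s_j=s_{j+1}$. This completes the induction. ∎

The diameters of the regions, counted in blocks, depend only on $j$. We can therefore fix $p$ in advance as the largest power of two used to sort the gates. Each gate depends only on the nearby pattern of blocks and on its block label modulo $p$. It has no other dependence on $L$.

### 4. Growth of the excitation energy

**Lemma 3.** *For large $\ell$ and $t\le\ell^{1-\delta}$, the vector of Lemma 2 satisfies*

$$
\langle\Phi|G|\Phi\rangle\le C\ell s_jM^3. \tag{A10}
$$

*Proof.* Let $\Pi=|\Omega\rangle\langle\Omega|_Z$ and $Q=1-\Pi$. Then $Q$ commutes with $g_Z$, and $Q\le g_Z$. Suppose that a Hermitian $Y$ acts in $Z$, obeys Eq. (A4) with $s=\theta$, and has $Y\Omega=\sigma\perp\Omega$. Then

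$$
Y=QYQ+|\sigma\rangle\langle\Omega|_Z+|\Omega\rangle\langle\sigma|_Z,
$$

and consequently

$$
\pm Y\le C\theta\,g_Z+\|\sigma\|. \tag{A11}
$$

This applies to $d_c-e_c$, to its time derivative, and to $i[d_c,\mathcal N]$. The corresponding vectors are $\sigma_c$, $\dot\sigma_c$ and $-i\mathcal N\sigma_c$, all of norm $O(s_j)$.

Define

$$
\mathcal E=H+\mu\mathcal N+\sum_c(d_c-e_c).
$$

Each unit cube belongs to boundedly many of the regions involved. For large $\ell$, Eqs. (A3) and (A11) therefore give $G\le C\mathcal E+Cs_jM^3$.

The operator $\mathcal E$ differs from the generator in Eq. (A8) only by $\mu\mathcal N$ and a scalar. Since $[H,\mathcal N]=0$,

$$
\begin{aligned}
\frac d{dt}\langle\mathcal E\rangle
&=\langle\dot H\rangle+\sum_c\big\langle\dot d_c-\dot e_c+i\mu[d_c,\mathcal N]\big\rangle\\
&\le C(|\dot B|+\theta)\langle G\rangle+Cs_jM^3 .
\end{aligned}
$$

Initially $\langle\mathcal E\rangle=0$, and $\int_0^t(|\dot B|+\theta)\,dt'\le\beta+1$. Grönwall's inequality proves Eq. (A10).

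These manipulations are legitimate at finite $L$. Differentiating the Schrödinger equation in space shows inductively that $L^{-3N/2}\|\Psi_N\|_{H^m}$ grows at most polynomially in $N$. By Eq. (3), every $\mathcal N^kd\Gamma((1-\nabla^2)^m)$ then has a finite expectation value in $\Xi$. The operator $D$, the gates and all local terms preserve this class of vectors. ∎

### 5. Independence of the volume

We now prove the Proposition. Choose $j$ so that $\ell s_j\le\ell^{-2K-10}$, and put $\tilde O=W^\dagger D^\dagger ODW$.

The displacement factorizes between $\Delta$ and its complement, and $n|\Delta|\le1$. Hence $D^\dagger OD$ acts in $\Delta$ and obeys Eq. (4) up to a constant. For a region $Z$ that covers $\Delta$ with its margin, $(1+N_\Delta)^2\le C\ell^3(1+g_Z)$. By Eq. (A5), $\tilde O$ therefore acts in a region, again called $Z$, and obeys Eq. (A4) with $s=\ell^3$.

The operator $\tilde O-\langle\Omega|\tilde O|\Omega\rangle$ vanishes between two projections $\Pi$. Put $\gamma=\langle\Phi|g_Z|\Phi\rangle$. Since $\|(1+g_Z)^{1/2}Q\Phi\|^2\le2\gamma$, we obtain

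$$
\big|\langle O\rangle_{t,L}-\langle\Omega|\tilde O|\Omega\rangle\big|\le C\ell^3(\gamma^{1/2}+\gamma). \tag{A12}
$$

Because $\Xi$ is translation invariant, we may move $O$ without changing $\langle O\rangle_{t,L}$. Place $\Delta$ in the first block. Then consider its translates by vectors in $p\ell\mathbb Z^3$ that keep all relevant gates, and the blocks that determine them, away from the irregular blocks.

For large $C_0$ there are at least $M^3/C$ such translates, and their regions $Z$ have bounded overlap. By Eq. (A10), one of them has $\gamma\le C\ell s_j$. The number $\langle\Omega|\tilde O|\Omega\rangle$ is the same for all these translates and for all $L\ge C_0\ell$. Equation (A12) thus proves the first assertion.

For the second assertion, translate $O$ and $O'$ together. The operator $\tilde O^\dagger\tilde O'$ obeys Eq. (A4) with $s=\ell^3$ on $Z\cup Z'$. As before, some translate has $\langle g_{Z\cup Z'}\rangle\le C\ell s_j$. Then Eq. (A12) applies simultaneously to $O$, $O'$ and $O^\dagger O'$.

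For large $C_0$ the regions $Z$ and $Z'$ are disjoint, so the vacuum expectation value of $\tilde O^\dagger\tilde O'$ factorizes. Each factor is $O(\ell^{3/2})$. The total error is therefore at most $C\ell^5(\ell s_j)^{1/2}\le C\ell^{-K}$. ∎

### 6. Expansion coefficients

We finally prove Theorem 1. Equation (4) implies

$$
|\langle\Psi_{N'}|O|\Psi_N\rangle|\le(1+N)(1+N')\,L^{3(N+N')/2}.
$$

Thus $\langle O\rangle_{t,L}$ is an entire function of $\varepsilon L^{3/2}$, bounded by a universal constant on the disk of radius two. Cauchy's estimates give $|c_j(t,L)|\le CL^{3j/2}$ and, for $nL^3\le1$,

$$
\Big|\langle O\rangle_{t,L}-\sum_{j<J}c_j(t,L)\,\varepsilon^j\Big|\le C(nL^3)^{J/2}. \tag{A13}
$$

Choose $\delta$ so small that $3/(1-\delta)\le3+\eta$ and $\alpha<(1-\delta)/(7/2+\delta)$.

*Part (a).* Let $L\le L'\le2L$ and $\ell=\lfloor L/C_0\rfloor$. Suppose that $L\ge C\tau^{1/(1-\delta)}$ with $C$ large enough for the Proposition to apply. Together with Eq. (A13), it shows that

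$$
\sum_{j<2K}[c_j(t,L)-c_j(t,L')]\,\varepsilon^j=O(\ell^{-K})\qquad\text{for all }0\le\varepsilon\le\ell^{-2}.
$$

All norms on polynomials of fixed degree are equivalent. Rescaling the interval gives $|c_j(t,L)-c_j(t,L')|\le C\ell^{2j-K}$. Since $K$ is arbitrary, summation over successive doublings of $L$ shows that $c_j(t)$ exists and that, for every $q$,

$$
|c_j(t,L)-c_j(t)|\le C_{j,q}L^{-q}\qquad\text{if }L\ge C_{j,q}\,\tau^{1/(1-\delta)}. \tag{A14}
$$

Taking $L$ near this threshold and using $|c_j(t,L)|\le CL^{3j/2}$ proves the stated bound.

*Parts (b) and (c).* Take $\ell=\lfloor n^{-1/(7/2+\delta)}\rfloor$, and choose $K$ with $4K\ge J$ and $\ell^{-K}\le Cn^J$. As $n\to0$, both $\ell/\tau^{1/(1-\delta)}$ and $n^{-2/7}/\ell$ diverge. The Proposition therefore applies, and it gives part (c) directly.

It also allows us to replace $L$ by $L'=C_0\ell$, for which $nL'^3\le C\ell^{-1/2}$. Equations (A13) and (A14) then yield

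$$
\langle O\rangle_{t,L}=\sum_{j<4K}c_j(t)\,n^{j/2}+O(\ell^{-K}).
$$

Since $n\tau^{3+\eta}\le1$, part (a) bounds the terms with $j\ge J$ by the right side of Eq. (6). ∎

## Appendix B: Few-body dynamics

### 1. Propagation

**Lemma 4.** *Let $\sigma$ be a state of size $s$ whose particles lie in $U\subset\mathbb R^3$. Let $i\dot\chi=H\chi+\sigma$ with $\chi(0)=0$, and let $t\le\ell^{1-\delta}$. Then each Sobolev norm of $\chi$, $\dot\chi$ and $\ddot\chi$ is $O(\ell s)$. On configurations with some particle at distance at least $\ell/2$ from $U$, each Sobolev norm of $\chi$ and $\dot\chi$ is $O(\ell^{-q}s)$ for every $q$.*

*Proof.* In a sector with boundedly many particles, $\|(H+C)^kf\|$ is equivalent to $\|f\|_{H^{2k}}$. Along a solution of the homogeneous equation, its time derivative is at most $C|\dot B|\,\|f\|_{H^{2k}}$. By (iii), the propagator is bounded on $H^{2k}$ uniformly in time. Interpolation extends this to every $H^m$. Duhamel's formula gives the bound on $\chi$, and the equation gives those on its time derivatives.

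For the second assertion, choose smooth functions $f_0,\dots,f_k$ on configuration space that vanish when all particles lie in $U$. We require that $f_0=1$ near the configurations in question, that $f_{i+1}=1$ near the support of $f_i$, and that all derivatives are $O(1/\ell)$. Then

$$
(i\partial_t-H)f_i\chi=[f_i,H]\,f_{i+1}\chi .
$$

The commutator is a first order differential operator with coefficients $O(1/\ell)$. Hence

$$
\sup_t\|f_i\chi\|_{H^m}\le C\ell^{-\delta}\sup_t\|f_{i+1}\chi\|_{H^{m+1}} .
$$

After $k$ iterations, $\|f_0\chi\|_{H^m}\le C\ell^{1-k\delta}s$, with $k$ arbitrary. On the configurations in question $\dot\chi=-iH\chi$, which gives the bound on $\dot\chi$. ∎

### 2. Free space limit

At fixed $t$, the solutions of Eq. (8) are Schwartz functions of the relative coordinates. Indeed, their sources are Schwartz functions, and this class is preserved by Schrödinger evolution with a smooth potential that is bounded along with all its derivatives.

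Cut the solutions off smoothly at relative distances of order $L/4$. They then satisfy the periodic equations up to $L^2$ errors smaller than any power of $1/L$. By unitarity and Duhamel's formula, they differ from the periodic solutions by equally small amounts in $L^2$, and hence in $L^1$. The box values of $\int u_2$, $\|u_2\|$, $A$, $\int A_3$ and $\|A_3\|$ therefore converge to their free space values.

### 3. Dependence on the pulse duration

We prove Theorem 3. In the scaled time $\xi=t/t_{\rm p}$, the right sides of Eq. (8) acquire a factor $t_{\rm p}$. The kinetic energy is nonnegative and the potentials are bounded. The Dyson series in the potential therefore converge locally uniformly for complex $t_{\rm p}$ with ${\rm Im}\,t_{\rm p}\le0$.

Thus the final $u_2$ and $u_3$ are $L^2$-valued functions of $t_{\rm p}$, holomorphic in the open lower half plane and continuous on its closure. Since $\phi\in L^1\cap L^2$, the same holds for $A$ and $A_3$.

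Let $\bar V=\int_0^1V(\cdot,B_*(\xi))\,d\xi$. As $t_{\rm p}\to0$, we have $u_2=-it_{\rm p}\bar V+o(t_{\rm p})$ and $u_3=O(t_{\rm p}^2)$. Consequently the Fourier transform of $A_3$ is

$$
\widehat{A_3}(P)=-2it_{\rm p}\,\widehat{\bar V}(P)\,\widehat{\phi^*}(P/2)+o(t_{\rm p}),
$$

with the error measured in $L^2$.

Placing $N$ atoms at one point in Eq. (2) and letting $N\to\infty$ gives $V(0,B)\ge2\kappa$, so $\bar V\ne0$. Both Fourier transforms on the right are real analytic, and neither vanishes identically. Their product is therefore nonzero as an element of $L^2$. Hence, for some $f\in L^2$, the function $t_{\rm p}\mapsto\langle f|A_3\rangle$ is not identically zero.

A nonzero function that is holomorphic in a half disk and continuous on its closure cannot vanish on a subset of the diameter with positive measure. This follows from the boundary uniqueness theorem for bounded holomorphic functions [21]. Thus $A_3\ne0$ for almost every real $t_{\rm p}$. The same argument applies to $A$, whose value at $t_{\rm p}=0$ is $\int\phi^*$. ∎
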